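\documentclass[reqno,11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dwn}{\triangledown}
\newcommand{\lef}{\triangleleft}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Discrepancy bounds for cut and project sets\\ An approach via thin fundamental cells}
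\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koivusalo and Lagac\'e bound the discrepancy of a cut and project set in terms of a function $\psi$ describing the diophantine class of the dual lattice. We give a short proof of their bound which uses no Fourier analysis: we average the discrepancy over long, thin fundamental cells and telescope. The argument gives a more precise estimate, valid for every $\psi$. It removes the loss in their exponent for logarithms and similar functions. We also show that their statement needs a mild regularity condition on $\psi$, and that our estimate yields it for every $\psi$ for which it is true.
\end{abstract}

\section{Introduction}

\subsection{Cut and project sets}

Let $\E=\E_\dwn\oplus\E_\lef\cong\R^m\oplus\R^n$ be an orthogonal splitting of euclidean space, with $m,n\ge1$, and write $z=z_\dwn+z_\lef$ accordingly. A lattice $\Gamma\subset\E$, a shift $z\in\E$ and a bounded \emph{window} $\Omega_\lef\subset\E_\lef$ determine the \emph{cut and project set}
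\[
 \Lambda(\Gamma+z;\Omega_\lef):=\{\gamma_\dwn:\gamma\in\Gamma+z,\ \gamma_\lef\in\Omega_\lef\}.
\]
These sets go back to Meyer \cite{Meyer}. To count their points in dilates of a bounded \emph{search region} $\Omega_\dwn\subset\E_\dwn$, we study the \emph{discrepancy}
\begin{equation}\label{eq:disc}
 \Delta_t(z):=\#\big((\Gamma+z)\cap(t\Omega_\dwn\times\Omega_\lef)\big)
 -\frac{\vol(\Omega_\dwn)\vol(\Omega_\lef)}{\covol(\Gamma)}\,t^m .
\end{equation}
One usually assumes that $\Gamma$ is \emph{completely irrational}, meaning that $\Gamma$ and its dual $\Gamma^\dagger$ meet $\E_\lef$ only at the origin. The map $\gamma\mapsto\gamma_\dwn$ is then injective on $\Gamma+z$, so the first term in \eqref{eq:disc} is the number of points of $\Lambda(\Gamma+z;\Omega_\lef)$ in $t\Omega_\dwn$. We write $\norm{\Delta_t}:=\sup_{z\in\E}|\Delta_t(z)|$.

\subsection{Upper bounds for the discrepancy}

For $0<s\le1$, we call a bounded set \emph{$s$-regular} if the $\eps$-neighbourhood of its boundary has volume $O(\eps^s)$ as $\eps\to0$. In other words, its boundary has finite upper Minkowski content in codimension $s$. Throughout, $\psi:(0,\infty)\to(0,\infty)$ is non-decreasing and unbounded. It \emph{grows slowly} if $\psi(r)\lesssim_\eps r^\eps$ at infinity for every $\eps>0$.

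\begin{defi}\label{def:repel}
The lattice $\Gamma^\dagger$ is \emph{$\psi$-repellent} if every nonzero $\xi\in\Gamma^\dagger$ with $|\xi_\dwn|<1$ satisfies
\begin{equation}\label{eq:repel}
 \xi_\dwn\ne0\qquad\text{and}\qquad|\xi_\lef|>\psi\big(|\xi_\dwn|^{-1}\big).
\end{equation}
\end{defi}

The term comes from Bj\"orklund and Hartnick \cite{BH}. The main theorem of Koivusalo and Lagac\'e \cite[Theorem 1.2]{KL} concerns a completely irrational lattice whose dual is $\psi$-repellent for a slowly growing $\psi$, an $s$-regular window and a $1$-regular search region. It asserts that
\begin{equation}\label{eq:KL}
 \norm{\Delta_t}\lesssim_\delta t^m\psi(t)^{-s(1-\delta)}
 \qquad\text{as $t\to\infty$, for every $\delta>0$.}
\end{equation}
We have stated the hypotheses as they are used in the proof in \cite{KL}; Section \ref{sec:assumptions} explains the two points where the wording there differs. Our main result is the following.

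\begin{theorem}\label{thm:main}
Let $\Gamma^\dagger$ be $\psi$-repellent, let $\Omega_\lef$ be $s$-regular and let $\Omega_\dwn$ be $1$-regular. There is $C>0$ such that for all $t\ge2$,
\[
 \norm{\Delta_t}\le C\,t^mM(t),\qquad\text{where}\qquad
 M(t):=\frac1t\int_1^t\psi(r)^{-s}\de r .
\]
\end{theorem}

This gives \eqref{eq:KL} at once whenever
\begin{equation}\label{eq:R}
 M(t)\lesssim_\delta\psi(t)^{-s(1-\delta)}
 \qquad\text{as $t\to\infty$, for every $\delta>0$.}
\end{equation}
Condition \eqref{eq:R} only rules out abrupt increases of $\psi$. It holds for every slowly growing $\psi$ with $\psi(2r)\le2\psi(r)$ for large $r$, in particular for the concave ones. For powers of logarithms and of iterated logarithms we even have $M(t)\lesssim\psi(t)^{-s}$, so that \eqref{eq:KL} holds with $\delta=0$; see Section \ref{sec:mean}. Theorem \ref{thm:main} does not need slow growth: if $\psi(r)\asymp r^\mu$ with $0<\mu s<1$, it gives $\norm{\Delta_t}\lesssim t^{m-\mu s}$.

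Bounds for almost every lattice were obtained earlier by Haynes, Kelly and Weiss \cite{HKW}, by Haynes, Julien, Koivusalo and Walton \cite{HJKW}, and by R\"uhr, Smilansky and Weiss \cite{RSW}. The only previous argument for \eqref{eq:KL} that we know of is the one in \cite{KL}. It mollifies the indicator functions, estimates their Fourier transforms, applies Poisson summation, splits the sum over $\Gamma^\dagger$ into two regions and balances four parameters. None of these steps is needed here. Repellence provides a long, thin fundamental cell of $\Gamma$ at every scale. The discrepancy has mean zero on every translate of such a cell, and its differences are bounded by packing cells along the boundary. Summing over dyadic scales ends the proof.

Several ingredients are classical. Counting lattice points by packing cells is due to Gauss. Lemma \ref{lem:cell} is a transference inequality of the type of Khintchine and Mahler \cite{Mahler}, and the induction by which we prove it is the one behind the estimates of Lagarias, Lenstra and Schnorr \cite{LLS}. Widmer \cite{Widmer} counts lattice points in distorted boxes by rescaling and geometry of numbers, under a hypothesis on $\Gamma$ itself. Berti, Biasco and Bolle \cite{BBB} and Bounemoura \cite{Bounemoura} use geometry of numbers in place of Fourier analysis to bound filling times of linear flows on tori. For $m=n=1$ and intervals, our sum over scales is a counterpart of the continued fraction bound for irrational rotations \cite[Chapter 2, \S3]{KN}. The step that we have not seen elsewhere is the telescoping of cell averages in Section \ref{sec:telescope}.

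\subsection{Lower bounds, and the range of validity}

Condition \eqref{eq:R} does not appear in \cite{KL}. Nothing is lost by imposing it, because \eqref{eq:KL} is false without it.

\begin{theorem}\label{thm:converse}
Let $m,n\ge1$ and $0<s\le1$, and let $\psi$ be a slowly growing function for which \eqref{eq:R} fails. There are a completely irrational lattice with $\psi$-repellent dual and an open $s$-regular window for which \eqref{eq:KL} fails with $\Omega_\dwn=(0,1)^m$.
\end{theorem}

Such functions exist. Put $R_0=3$ and $R_{j+1}=e^{R_j}$, and let $\psi=1$ on $(0,3)$ and $\psi=\log R_j$ on $[R_j,R_{j+1})$. At $t=R_{j+1}$ we have $M(t)\ge\frac12(\log\psi(t))^{-s}$, which violates \eqref{eq:R}. The argument in \cite[Section 6.3]{KL} first reaches a bound involving $\psi(t^\sigma)$ and then sets $\sigma=1$; already for $m=1$, the last error term there is not small after this choice. With $\psi(t^\sigma)$ in place of $\psi(t)$, for any $0<\sigma<1$, the estimate does hold for every slowly growing $\psi$, even with $\delta=0$; see Section \ref{sec:mean}.

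Thus, in all dimensions and for all $s$, Theorem \ref{thm:main} proves the theorem of Koivusalo and Lagac\'e for exactly those $\psi$ for which it is true. These include the powers of the logarithm used in their application to biLipschitz equivalence \cite[Theorem 1.5]{KL}. For later work on that question, see \cite{SS,Haynes1,Haynes2,Coronel}.

\subsubsection*{Plan of the paper}

Section \ref{sec:notation} fixes notation and comments on the hypotheses. Section \ref{sec:cells} constructs the cells, and Section \ref{sec:upper} proves Theorem \ref{thm:main}. Section \ref{sec:lower}, which the upper bound does not use, proves Theorem \ref{thm:converse}.

\section{Notation and assumptions}\label{sec:notation}

\subsection{Lattices, cells and differences}

We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $\Gamma,\Omega_\dwn,\Omega_\lef,\psi$ and $s$, but never on the shift $z$ or the scales $r,t$. The closed $\eps$-neighbourhood of a set $X$ in its own space is denoted $X^\eps$, and its indicator function $\chi_X$. An $s$-regular set $\Omega$ is bounded, so $\vol((\partial\Omega)^\eps)\lesssim\eps^s$ holds on any bounded range of $\eps$. For a function $G$ we put
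\[
 \nabla_uG(z):=G(z+u)-G(z),\qquad \norm G:=\sup_z|G(z)|.
\]

The dual of a lattice $L$ is $L^\dagger:=\{\xi:\xi\cdot\gamma\in\Z\text{ for all }\gamma\in L\}$, and $\covol(L)\covol(L^\dagger)=1$. A \emph{cell} of $L$ is a bounded Borel set whose translates by $L$ partition the space. Every cell has volume $\covol(L)$. We write $\fint_F$ for the average over $F$.

\subsection{Remarks on the hypotheses}\label{sec:assumptions}

\begin{remark}
The inequality printed in \cite[Definition 1.1]{KL} is $|\xi_\lef|>\psi(|\xi_\dwn|)^{-1}$, with the inverse misplaced. Read literally, it makes the theorem vacuous. Indeed, Minkowski's theorem gives for every $R$ a nonzero $\xi\in\Gamma^\dagger$ with $|\xi_\dwn|\le R$ and $|\xi_\lef|\lesssim R^{-m/n}$, which would force $\psi(R)\gtrsim R^{m/n}$. Condition \eqref{eq:repel} is the one applied in \cite[Section 6.2]{KL}, and the one complementary to the Liouvillean condition of that paper.
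\end{remark}

\begin{remark}
Search regions in \cite{KL} are said to have finite perimeter, and this is used in \cite[Section 6.1]{KL} in the sense of $1$-regularity. A notion of perimeter which ignores countable sets would allow no rate at all. To see this, let $\Lambda$ be a cut and project set of positive density, and delete from the unit ball the points of $t_k^{-1}\Lambda$ of norm at most $1/k$, for every $k\ge2$. This lowers the count at $t=t_k$ by $\gtrsim(t_k/k)^m$, which exceeds any prescribed bound $o(t^m)$ if $t_k$ grows fast enough.
\end{remark}

\section{Interlude: thin fundamental cells}\label{sec:cells}

We first show that a lattice has a small cell if its dual has no short vector.

\begin{lemma}\label{lem:cell}
For every $d$ there is $c_d$ with the following property. If $L\subset\R^d$ is a lattice and $|\xi|\ge1$ for all nonzero $\xi\in L^\dagger$, then $L$ has a cell contained in $\{|x|\le c_d\}$.
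\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $\omega_d$ be the volume of the unit ball. A lattice with minimal distance $\ell$ has covolume at least $\omega_d(\ell/2)^d$, because the open balls of radius $\ell/2$ about its points are disjoint. Applying this to $L$ and $L^\dagger$ and multiplying, we see that a shortest nonzero $v\in L$ has $|v|\le4\omega_d^{-2/d}$.

Let $P$ be the orthogonal projection onto $v^\perp$. Since $L\cap\R v=\Z v$, the vector $v$ belongs to a basis of $L$, so $PL$ is a lattice in $v^\perp$. Its dual is $L^\dagger\cap v^\perp$, because $\xi\cdot P\gamma=\xi\cdot\gamma$ for $\xi\in v^\perp$. By induction, $PL$ has a cell $F'\subset\{|x|\le c_{d-1}\}$. Then $F'+[0,1)v$ is a cell of $L$, and we may take $c_d=c_{d-1}+4\omega_d^{-2/d}$.
\end{proof}

From now on $c:=c_{m+n}$. The next statement is our only use of the diophantine hypothesis.

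\begin{cor}\label{cor:thin}
If $\Gamma^\dagger$ is $\psi$-repellent, then for every $r\ge1$ there is a cell $F_r$ of $\Gamma$ such that
\[
 |h_\dwn|\le cr\qquad\text{and}\qquad|h_\lef|\le c/\psi(r)\qquad\text{for all }h\in F_r.
\]
\end{cor}

\begin{proof}
Put $Tz:=z_\dwn/r+\psi(r)z_\lef$. The dual of $T\Gamma$ consists of the vectors $r\xi_\dwn+\xi_\lef/\psi(r)$ with $\xi\in\Gamma^\dagger$. For $\xi\ne0$ these have length at least $1$, since $r|\xi_\dwn|<1$ implies $|\xi_\lef|>\psi(r)$ by \eqref{eq:repel}. Lemma \ref{lem:cell} gives a cell $F\subset\{|x|\le c\}$ of $T\Gamma$, and we take $F_r:=T^{-1}F$.
\end{proof}

\section{Uniform upper bounds}\label{sec:upper}

We now prove Theorem \ref{thm:main}. Fix $t\ge2$ and write $\Delta:=\Delta_t$, $A:=t\Omega_\dwn$ and $W:=\Omega_\lef$.

\subsection{Differences of the discrepancy}

\begin{lemma}\label{lem:diff}
Let $1\le r\le t$, and let $u\in\E_\dwn$ and $v\in\E_\lef$ satisfy $|u|\le2cr$ and $|v|\le c/\psi(r)$. Then
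\[
 \norm{\nabla_u\Delta}\lesssim t^{m-1}r,\qquad
 \norm{\nabla_v\Delta}\lesssim t^m\psi(r)^{-s},\qquad
 \norm{\nabla_u\nabla_v\Delta}\lesssim t^{m-1}r\,\psi(r)^{-s}.
\]
\end{lemma}

\begin{proof}
We have
\[
 \nabla_u\nabla_v\Delta(z)=\sum_{\gamma\in\Gamma+z}\nabla_u\chi_A(\gamma_\dwn)\,\nabla_v\chi_W(\gamma_\lef).
\]
Each term has modulus at most $1$, and vanishes unless $\gamma_\dwn$ is within $|u|$ of $\partial A$ and $\gamma_\lef$ is within $|v|$ of $\partial W$. For such $\gamma$ the sets $\gamma+F_r$ are disjoint, have volume $\covol(\Gamma)$, and lie in
\[
 (\partial A)^{3cr}\times(\partial W)^{2c/\psi(r)}.
\]
The first factor has volume $t^m\vol\big((\partial\Omega_\dwn)^{3cr/t}\big)\lesssim t^{m-1}r$, and the second has volume $\lesssim\psi(r)^{-s}$. This proves the third bound. For the first bound, the second factor is replaced by $W^{c/\psi(r)}$, of volume $O(1)$. For the second bound, the first factor is replaced by $A^{cr}$, of volume $O(t^m)$.
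\end{proof}

\subsection{A telescoping sum}\label{sec:telescope}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r\ge1$, define an average along $\E_\dwn$ by
\[
 S_rG(z):=\fint_{F_r}G(z+h_\dwn)\de h .
\]
The operators $S_r$ commute with each other and do not increase $\norm\cdot$. Since $|h_\dwn|\le cr$ on $F_r$,
\begin{equation}\label{eq:step}
 \norm G\le\norm{S_rG}+\sup\{\norm{\nabla_uG}:u\in\E_\dwn,\ |u|\le cr\}.
\end{equation}
The sets $\gamma+F_r$ with $\gamma\in\Gamma+z$ partition $\E$, so
\[
 \int_{F_r}\Delta(z+h)\de h=\sum_{\gamma\in\Gamma+z}\int_{F_r}\chi_{A\times W}(\gamma+h)\de h-\vol(A\times W)=0.
\]
Subtracting this vanishing average from the definition of $S_r\Delta$ gives
\[
 S_r\Delta(z)=-\fint_{F_r}(\nabla_{h_\lef}\Delta)(z+h_\dwn)\de h .
\]
Here $|h_\lef|\le c/\psi(r)$. Lemma \ref{lem:diff} therefore gives, for $1\le r\le t$ and $u\in\E_\dwn$ with $|u|\le2cr$,
\begin{equation}\label{eq:avg}
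 \norm{S_r\Delta}\lesssim t^m\psi(r)^{-s}\qquad\text{and}\qquad
 \norm{\nabla_uS_r\Delta}\lesssim t^{m-1}r\,\psi(r)^{-s}.
\end{equation}
Apply \eqref{eq:step} to $\Delta$ at scale $1$, and to $S_r\Delta$ at scale $2r$. Since $\norm{S_{2r}S_r\Delta}=\norm{S_rS_{2r}\Delta}\le\norm{S_{2r}\Delta}$, Lemma \ref{lem:diff} and \eqref{eq:avg} yield
\[
 \norm\Delta\le\norm{S_1\Delta}+O(t^{m-1}),\qquad
 \norm{S_r\Delta}\le\norm{S_{2r}\Delta}+O\big(t^{m-1}r\,\psi(r)^{-s}\big).
\]
Let $2^k\le t<2^{k+1}$. Chaining these inequalities over $r=1,2,\dots,2^{k-1}$ and bounding $\norm{S_{2^k}\Delta}$ by \eqref{eq:avg}, we obtain
\[
 \norm\Delta\lesssim t^{m-1}\Big(1+\sum_{j=1}^k2^j\psi(2^j)^{-s}\Big)
 \lesssim t^{m-1}\int_1^t\psi(r)^{-s}\de r .
\]
The last step uses $2^j\psi(2^j)^{-s}\le2\int_{2^{j-1}}^{2^j}\psi(r)^{-s}\de r$ and $t\ge2$.
\end{proof}

\subsection{The size of the mean}\label{sec:mean}

We verify the claims about $M(t)$ made in the introduction. Let $\psi$ grow slowly and let $t$ be large. Splitting the integral at $t/\psi(t)$ gives
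\begin{equation}\label{eq:split}
 M(t)\le\frac{\psi(1)^{-s}}{\psi(t)}+\log\psi(t)\sup_{t/\psi(t)\le r\le t}\frac rt\,\psi(r)^{-s}.
\end{equation}
If $\psi(2r)\le2\psi(r)$ for large $r$, then $\psi(t)\le2(t/r)\psi(r)$ in this range. Hence $M(t)\lesssim\psi(t)^{-s}\log\psi(t)$, and \eqref{eq:R} holds. If $\limsup_{r\to\infty}\psi(2r)/\psi(r)<2^{1/s}$, as for powers of iterated logarithms, then the terms $2^j\psi(2^j)^{-s}$ eventually increase geometrically, and $M(t)\lesssim\psi(t)^{-s}$. Finally, with no regularity at all, splitting at $t^\sigma$ for $0<\sigma<1$ gives
\[
 M(t)\lesssim t^{\sigma-1}+\psi(t^\sigma)^{-s}\lesssim_\sigma\psi(t^\sigma)^{-s}.
\]

\section{Lower bounds for the discrepancy}\label{sec:lower}

This section shows that \eqref{eq:R} is necessary. As in the appendix to \cite{KL} by Bj\"orklund and Hartnick, we bound the discrepancy from below by one of its Fourier coefficients. The point is that a dual vector at scale $r$ still contributes at scales $t$ far beyond $r$. We write $\widehat f(\xi):=\int f(x)e^{-2\pi\mathrm ix\cdot\xi}\de x$, and $\langle x\rangle$ for the distance from $x\in\R$ to $\Z$.

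\begin{prop}\label{prop:lower}
Let $\psi$ grow slowly, $0<s\le1$ and $\Omega_\dwn=(0,1)^m$. Let $r_i\le t_i$ with $r_i\to\infty$. There are a completely irrational lattice with $\psi$-repellent dual, an open $s$-regular window and $\tau_i\in[t_i,2t_i]$ such that, along a subsequence,
\[
 \norm{\Delta_{\tau_i}}\gtrsim\tau_i^{m-1}r_i\,\psi(r_i)^{-s}.
\]
\end{prop}

\begin{proof}
\textbf{The slope.} Let $\alpha=[0;1,a_2,a_3,\dots]$ have convergent denominators $Q_0=Q_1=1$ and $Q_{k+1}=a_{k+1}Q_k+Q_{k-1}$. We use the standard facts \cite{Khinchin} that, for $k\ge1$,
\begin{equation}\label{eq:cf}
 \frac1{2Q_{k+1}}<\langle Q_k\alpha\rangle<\frac1{Q_{k+1}},\qquad
 \langle q\alpha\rangle\ge\langle Q_k\alpha\rangle\quad\text{for integers }0<|q|<Q_{k+1}.
\end{equation}
We choose the $a_k$ in blocks. Given $Q_1,\dots,Q_l$, take a new index $i$ so large that $Q_l<\psi(r_i)\le r_i/16$. Append partial quotients equal to $1$ up to the first $k=k(i)$ with $Q_k\ge\psi(r_i)$. Then $Q_k<2\psi(r_i)\le r_i/8$, so we can choose $a_{k+1}$ with $r_i/4\le Q_{k+1}\le r_i/2$. Repeat, and discard the unused indices $i$.

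For every $k$ we have $\psi(2Q_{k+1})\lesssim Q_k$. For $k=k(i)$ this holds by construction, and otherwise it follows from $Q_{k+1}\le2Q_k$ and slow growth. Given an integer $q\ne0$, we apply \eqref{eq:cf} with $Q_k\le|q|<Q_{k+1}$ and get $\psi(1/\langle q\alpha\rangle)\lesssim|q|$.

Now put $\theta:=(\alpha,\beta)\in\R^n$. By the Borel--Cantelli lemma we can choose $\beta\in[0,1]^{n-1}$ so that $\langle q\cdot\theta\rangle\gtrsim|q|^{-n-1}$ for all $q\in\Z^n$ off the first coordinate axis. As $\psi$ grows slowly, there is then $K>0$ with
\begin{equation}\label{eq:theta}
 \psi\big(1/\langle q\cdot\theta\rangle\big)\le K|q|\qquad\text{for all }q\in\Z^n\setminus\{0\}.
\end{equation}

\textbf{The lattice.} Let $B$ be an $n\times m$ matrix of operator norm at most $1$, and let $e_1$ be the first basis vector of $\R^m$. Define $\Gamma^\dagger$ as the lattice of all $\xi$ with
\[
 \xi_\dwn=(q\cdot\theta)e_1-p,\qquad\xi_\lef=(K+1)q+B\xi_\dwn,\qquad(p,q)\in\Z^m\times\Z^n.
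\]
If $\xi\ne0$ and $|\xi_\dwn|<1$, then $q\ne0$, $|\xi_\dwn|\ge\langle q\cdot\theta\rangle>0$ and $|\xi_\lef|>K|q|$. By \eqref{eq:theta}, $\Gamma^\dagger$ is $\psi$-repellent, and in particular $\Gamma^\dagger\cap\E_\lef=\{0\}$.

Any $y\in\Gamma\cap\E_\lef$ satisfies $y\cdot Be_1\in\Z$ and $(K+1)y+(y\cdot Be_1)\theta\in\Z^n$. It thus lies in the countable set $(K+1)^{-1}(\Z^n+\Z\theta)$. For almost every $B$, no nonzero $y$ in this set has $y\cdot Be_1\in\Z$, and then $\Gamma$ is completely irrational.\footnote{For almost every $B$ we also have $\xi_\lef\ne0$ for all nonzero $\xi\in\Gamma^\dagger$. After decreasing $\psi$ on $(0,1]$, condition \eqref{eq:repel} then holds without the restriction $|\xi_\dwn|<1$.}

Take $q=(Q_{k(i)},0,\dots,0)$ and let $p$ be the integer vector nearest to $Q_{k(i)}\alpha e_1$. This gives $\xi^{(i)}\in\Gamma^\dagger$ with
\[
 \xi^{(i)}_\dwn=x_ie_1,\quad\frac1{r_i}<|x_i|<\frac4{r_i},\qquad
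 \xi^{(i)}_\lef=(\eta_i,o(1),\dots,o(1)),\quad\eta_i\asymp\psi(r_i).
\]

\textbf{The window.} We construct an open $s$-regular $U\subset\R$ with $|\widehat\chi_U(\eta_i)|\gtrsim\eta_i^{-s}$ along a subsequence. Suppose first that $s=1$. Since $\int_0^1\sin^2(\pi b\eta_i)\de b\to\frac12$, there is $b\in(0,1)$ with $\sin(\pi b\eta_i)\not\to0$, and $U=(0,b)$ works.

For $s<1$, put $N_i:=\lceil\eta_i^{1-s}\rceil$ and, for $i$ large,
\[
 U_i:=\bigcup_{N_i\le j<2N_i}\Big(\frac j{\eta_i},\frac{j+1/2}{\eta_i}\Big)\subset[\eta_i^{-s},4\eta_i^{-s}],
 \qquad\text{so that}\qquad|\widehat\chi_{U_i}(\eta_i)|=\frac{N_i}{\pi\eta_i}.
\]
Pass to a subsequence with $\eta_{i+1}^{-s}\le\eta_i^{-s}/40$ and $\sum_{j<i}N_j\le N_i/3$, and let $U$ be the union of the disjoint sets $U_i$. The earlier sets contribute at most $N_i/(3\pi\eta_i)$ to $|\widehat\chi_U(\eta_i)|$, and the later ones at most $4\eta_{i+1}^{-s}$. Hence
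\[
 |\widehat\chi_U(\eta_i)|\ge\Big(\frac2{3\pi}-\frac1{10}\Big)\eta_i^{-s}\ge\frac{\eta_i^{-s}}{10}.
\]
For small $\eps$, the $U_i$ with $\eta_i\ge1/\eps$ lie in $[0,4\eps^s]$, and the others have $O(\eps^{s-1})$ endpoints in total. So $U$ is $s$-regular.

In both cases $\Omega_\lef:=U\times(0,1)^{n-1}$ is open and $s$-regular, and $|\widehat\chi_{\Omega_\lef}(\xi^{(i)}_\lef)|\gtrsim\psi(r_i)^{-s}$ along a subsequence.

\textbf{The Fourier coefficient.} Integrating $\Delta_\tau(z)e^{-2\pi\mathrm iz\cdot\xi^{(i)}}$ over a cell and unfolding the sum gives
\[
 \covol(\Gamma)\norm{\Delta_\tau}\ge\big|\widehat\chi_{\tau\Omega_\dwn\times\Omega_\lef}(\xi^{(i)})\big|
 =\tau^{m-1}\frac{|\sin(\pi\tau x_i)|}{\pi|x_i|}\,\big|\widehat\chi_{\Omega_\lef}(\xi^{(i)}_\lef)\big|.
\]
Since $t_i|x_i|>1$, there is $\tau_i\in[t_i,2t_i]$ with $|\sin(\pi\tau_ix_i)|=1$. The claim follows from $|x_i|<4/r_i$.
\end{proof}

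\begin{proof}[Proof of Theorem \ref{thm:converse}]
As \eqref{eq:R} fails and $M$ is bounded, there are $\delta\in(0,1)$ and $t_i\to\infty$ with $M(t_i)\psi(t_i)^{s(1-\delta)}\to\infty$. By \eqref{eq:split}, there are $r_i\in[t_i/\psi(t_i),t_i]$ such that
\[
 \frac{r_i}{t_i}\,\psi(r_i)^{-s}\,\psi(t_i)^{s(1-\delta/2)}\to\infty .
\]
Slow growth gives $r_i\to\infty$, so Proposition \ref{prop:lower} applies. Since $t_i\le\tau_i\le2t_i$ and $\psi$ is non-decreasing, along a subsequence we have
\[
 \frac{\norm{\Delta_{\tau_i}}}{\tau_i^m\,\psi(\tau_i)^{-s(1-\delta/2)}}
 \gtrsim\frac{r_i}{t_i}\,\psi(r_i)^{-s}\,\psi(t_i)^{s(1-\delta/2)}\to\infty .
\]
Thus \eqref{eq:KL} fails with $\delta/2$ in place of $\delta$.
\end{proof}

\end{document}
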